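\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\bG}{\mathbf{G}}
\newcommand{\DD}{\mathbb{D}}
\newcommand{\fM}{\mathfrak{M}}
\newcommand{\Ainf}{A_{\mathrm{inf}}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\RHom}{RHom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\coker}{coker}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
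\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\title{A geometric realisation of torsion $F$-gauges}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that every $p$-power torsion coherent $F$-gauge over a perfect field is, up to a Breuil--Kisin twist, a direct summand of a single cohomology group of a smooth projective scheme. For an $F$-gauge of level $[0,n]$, one twist suffices and the scheme has dimension $n+1$. In mixed characteristic, we prove the analogous realisation theorem for every torsion Breuil--Kisin--Fargues module without $\xi$-torsion. In both cases, the given object is obtained from a tensor power of a Dieudonn\'e module by imposing relations, and the relations are realised by the classifying stack of a metabelian finite group scheme.
\end{abstract}

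\maketitle
\tableofcontents

\section{Introduction}

The $p$-adic cohomology of a smooth proper scheme carries a Frobenius and a Nygaard filtration, which together control the Hodge and conjugate filtrations. These data form an \emph{$F$-gauge}. The notion was developed in characteristic $p$ by Ekedahl \cite{Eke} and Fontaine--Jannsen \cite{FJ}, and was recast and extended to mixed characteristic by Drinfeld \cite{Dri} and Bhatt--Lurie \cite{Bha}. Gauges and $F$-gauges now serve as the general coefficients of the theory. For instance, Hauck \cite{Hau} shows that the comparison between the Nygaard and Hodge filtrations in \cite[Prop.\ 5.5.12]{BL} holds for every perfect gauge over $\Z_p$, whether or not it comes from a scheme.

This raises the question of how many of these objects do come from schemes. Rationally, most do not: over a finite field, the eigenvalues of Frobenius on the cohomology of a variety are Weil numbers. For torsion objects, however, one may hope that the formalism is exact, in the sense that geometry imposes no further constraint. The analogous statement for $\ell\neq p$ is elementary, since every finite $\ell$-primary Galois module occurs in $H^2$ of a Godeaux--Serre variety. At $p$, the corresponding construction produces Dieudonn\'e modules, which account only for the $F$-gauges of level $[0,1]$.

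In this paper, we show that the hope is justified in every level over a perfect field $k$ of characteristic $p$. Recall that a gauge over $k$ is a graded module over $W(k)[u,t]/(ut-p)$; the definitions are reviewed in Section \ref{ss:gauges}. We write $H^i(X)$ for the $F$-gauge given by the Nygaard-filtered crystalline cohomology of $X$ in degree $i$.

\begin{thm}\label{thm:main}
Let $k$ be a perfect field, let $n\geq 1$ and let $E$ be a coherent $F$-gauge over $k$ of level $[0,n]$ which is killed by a power of $p$.
\begin{enumerate}[label=(\roman*)]
\item There is a smooth projective $k$-scheme $X$ of dimension $n+1$ such that $E\{-1\}$ is a direct summand of $H^{n+2}(X)$.
\item If no nonzero element of $E$ is killed by both $u$ and $t$, there is a smooth projective $k$-scheme $X$ of dimension $n+2$ such that $E$ itself is a direct summand of $H^{n+1}(X)$.
\end{enumerate}
\end{thm}

\begin{rem}
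Every coherent $F$-gauge has a twist of level $[0,n]$ for some $n$, so (i) applies to all torsion coherent $F$-gauges. Moreover, $H^i(X)$ always has level $[0,\min(i,\dim X)]$, see Remark \ref{rem:level}. Thus, if $n$ is minimal for $E$, the dimension in (i) is the least possible, and both cohomological degrees are within one of the least possible.
\end{rem}

Our second result concerns mixed characteristic. Let $C$ be a complete algebraically closed extension of $\Q_p$, and let $\xi$ generate the kernel of $\theta:\Ainf\to\OO_C$. By \cite{BMS}, the $\Ainf$-cohomology groups of a smooth proper $\OO_C$-scheme are Breuil--Kisin--Fargues modules.

\begin{thm}\label{thm:bkf}
Let $M$ be a Breuil--Kisin--Fargues module which is killed by a power of $p$ and has no $\xi$-torsion. For every sufficiently large $w$, the twist $M\{-w\}$ is a direct summand of $H^i(X)$ for some $i$ and some smooth projective $\OO_C$-scheme $X$.
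\end{thm}

In particular, this applies to the reduction modulo $p^a$ of any finite free Breuil--Kisin--Fargues module. The method also gives the following statement about the $F$-zips of Moonen--Wedhorn \cite{MW}.

\begin{cor}\label{cor:zips}
Let $n\geq1$. Every $F$-zip over $k$ whose type is supported in $[0,n]$ is a direct summand of $H^n_{\mathrm{dR}}(X)$, compatibly with the Hodge and conjugate filtrations and the Cartier isomorphism, for some smooth projective $k$-scheme $X$ of dimension $n+1$.
\end{cor}

The proofs have a geometric and an algebraic half. Let $G$ be a finite flat commutative group scheme with covariant Dieudonn\'e module $N$, and let $\rho_1,\dots,\rho_r\in\End(G)^{\otimes n}$. We call $N^{\otimes n}/\sum_i\rho_iN^{\otimes n}$ a \emph{tensor quotient}. In Section \ref{s:geometry}, we show that every tensor quotient is a direct summand of the $n$-th homology of a classifying stack, and hence of a smooth projective scheme. In Section \ref{s:algebra}, we show that tensor quotients are abundant. Over $k$, every torsion coherent $F$-gauge becomes one after a twist and a field extension of degree prime to $p$; the reason is that a free $F$-gauge of level $[0,n]$ is a direct summand of the $n$-th tensor power of a free $F$-gauge of level $[0,1]$. Over $\OO_C$, we instead extract $p$-power roots of the coordinates of a lattice until it becomes the Dieudonn\'e module of a group scheme, and recover the lattice from divided powers.

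Several earlier results are close to ours. Bhatt asked whether the derived category of $F$-gauges over $k$ is generated by geometric objects, and this is the subject of \cite[\S9.1]{CF}. Generation allows cones and colimits, so it does not say which objects occur in an individual cohomology group. Approximating classifying stacks by projective schemes goes back to Godeaux and Serre \cite{Ser}. We use the version of Antieau--Bhatt--Mathew \cite{ABM}, and Mondal \cite{Mon} showed that the cohomology of $BG$ recovers the Dieudonn\'e module of $G$. Particular torsion phenomena have been constructed in many places, see for example \cite[\S2]{BMS}, \cite{ABM} and \cite{Che}, and the structure of torsion $F$-gauges is studied in \cite{Zha}. The free $F$-gauges used below are Ekedahl's \cite[Ch.\ II]{Eke}. To our knowledge, no realisation theorem for arbitrary torsion $F$-gauges was known.

We do not treat $F$-gauges over $\Z_p$ or over the ring of integers of a finite extension of $\Q_p$, nor Breuil--Kisin--Fargues modules with $\xi$-torsion. Our splittings are splittings of cohomology groups; we do not claim that they lift to the derived category.

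\subsection*{Notation and conventions}

The prime $p$ is fixed, and \emph{torsion} without qualification means killed by a power of $p$. Derived categories are $\infty$-categories. Tensor products of modules are underived, while those of complexes are derived. A complex is \emph{$d$-connective} if its homology $H_i=H^{-i}$ vanishes for $i<d$. Smooth projective schemes need not be geometrically connected. The \emph{Hodge cohomology} of a smooth $k$-stack $\cX$ is $\bigoplus_sR\Gamma(\cX,\wedge^sL_{\cX/k})[-s]$.

\section{Recollections on $F$-gauges and homology of stacks}

\subsection{$F$-gauges over a perfect field}\label{ss:gauges}

We follow \cite[Ch.\ 3, 4]{Bha}. Let $W=W(k)$, with Frobenius $\sigma$, and let $S=W[u,t]/(ut-p)$ with $\deg u=1$ and $\deg t=-1$. This is a regular graded ring of dimension two whose unique maximal homogeneous ideal is $(u,t)$. For a graded $S$-module $E=\bigoplus_jE^j$, let $E^{\infty}$ and $E^{-\infty}$ be the colimits of the $E^j$ along $u$ and $t$, respectively.

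\begin{defi}
An \emph{$F$-gauge} is a graded $S$-module $E$ together with a $\sigma$-semilinear bijection $\tau:E^\infty\to E^{-\infty}$. It is \emph{coherent} if it is finitely generated over $S$. It has \emph{level} $[m,n]$ if $t:E^j\to E^{j-1}$ is bijective for $j\leq m$ and $u:E^j\to E^{j+1}$ is bijective for $j\geq n$. Its Breuil--Kisin twists are given by $E\{i\}^j=E^{j+i}$.
\end{defi}

The unit object is denoted $\OO$. Having level $[m,n]$ is stable under kernels and cokernels. An $F$-gauge of level $[0,n]$ amounts to the modules $E^0,\dots,E^n$, the maps $u,t$ between them and the bijection $\tau:E^n\to E^0$. For $n=1$, this is a Dieudonn\'e module, with $F=\tau u$ and $V=t\tau^{-1}$.

\begin{lem}\label{lem:dualk}
Let $E$ be a torsion coherent $F$-gauge of level $[m,n]$ in which no nonzero element is killed by both $u$ and $t$. Then $E^*=\Ext^1_S(E,S)$ has the same properties, with level $[-n,-m]$, and $E^{**}\cong E$. The condition on $u$ and $t$ is automatic if $n=m+1$.
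\end{lem}
\begin{proof}
The module $E$ has positive depth, so it has a minimal graded free resolution $0\to P_1\to P_0\to E\to0$. The Koszul complex of $(u,t)$ on $E$ is acyclic in degrees outside $[m,n]$, so the generators of $P_0$ and $P_1$ have degrees in $[m,n]$. Now dualise the resolution. If $n=m+1$, then on each $E^j$ one of $u$ and $t$ is injective.
\end{proof}

\subsection{Breuil--Kisin--Fargues modules}\label{ss:bkf}

Let $\OO^\flat$ and $C^\flat$ be the tilts of $\OO_C$ and $C$, so that $\Ainf=W(\OO^\flat)$. Fix a compatible system $\epsilon\in\OO^\flat$ of primitive $p$-power roots of unity and put
\[
s=[\epsilon^{1/p}]-1,\qquad \xi=\varphi(s)/s,\qquad \varpi=s\bmod p\in\OO^\flat.
\]
Then $\xi\equiv\varpi^{p-1}\pmod p$. We write $A_a=\Ainf/p^a$, so that $A_a[1/\xi]=W_a(C^\flat)$.

A torsion \emph{Breuil--Kisin--Fargues module} is a finitely presented torsion $\Ainf$-module $M$ with an isomorphism $\varphi^*M[1/\xi]\cong M[1/\xi]$. We use the prismatic normalisation, which differs from that of \cite{BMS} by pullback along the automorphism $\varphi$. The twist $M\{-w\}$ is obtained by multiplying the Frobenius by $\xi^w$. Every unit of $\Ainf$ has the form $\varphi(b)/b$ for a unit $b$, so every free object of rank one is a twist of $\Ainf$.

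If $p^aM=0$, then $V(M)=M[1/\xi]^{\varphi=1}$ is a finite abelian group and $M[1/\xi]=V(M)\otimes W_a(C^\flat)$, since $C^\flat$ is algebraically closed. If moreover $M$ has no $\xi$-torsion, we call it a \emph{lattice}. It is then a submodule of $M[1/\xi]$, and $M\{-w\}\cong s^wM$.

\begin{lem}\label{lem:dualC}
If $M$ is a lattice killed by $p^a$, then so is $M^*=\Ext^1_{\Ainf}(M,\Ainf)=\Hom(M,A_a)$, and $M^{**}\cong M$.
\end{lem}
\begin{proof}
The ring $A_a$ is coherent by \cite[Prop.\ 3.24]{BMS}. Hence the graded pieces of the filtration of $M$ by the $M[p^j]$ are finitely presented torsion-free $\OO^\flat$-modules, and so they are free. The claim follows by d\'evissage from $\RHom_{\Ainf}(\OO^\flat,\Ainf)\cong\OO^\flat[-1]$.
\end{proof}

\subsection{Cohomology of schemes and homology of stacks}

From now on, we treat two cases in parallel.
\begin{enumerate}[label=(\Roman*)]
\item $R=k$ and $\Lambda=S$. Here $\cD$ is the category of complexes $K$ of graded $S$-modules equipped with an isomorphism $\sigma^*K^\infty\cong K^{-\infty}$.
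\item $R=\OO_C$, with residue field $k$, and $\Lambda=\Ainf$. Here $\cD$ is the category of complexes $K$ of $\Ainf$-modules equipped with an isomorphism $\varphi^*K[1/\xi]\cong K[1/\xi]$.
\end{enumerate}
No completeness is imposed. Colimits, tensor products and cohomology in $\cD$ are computed on underlying complexes, and so is $\RHom(K,\OO)$ for pseudo-coherent $K$. For a finitely presented torsion object $E$ of the heart, we write
\[
E^*=\Ext^1_\Lambda(E,\Lambda)=\Hom_\Lambda(E,\Lambda[1/p]/\Lambda).
\]
We will repeatedly use Nakayama's lemma in the following form: a pseudo-coherent complex $K$ with $\RHom_\Lambda(K,k)\in D^{\geq d}$ is $d$-connective.

For a smooth projective $R$-scheme $X$, let $\cH(X)\in\cD$ be its Nygaard-filtered crystalline cohomology in case (I) and its prismatic cohomology relative to $\Ainf$ in case (II). Its cohomology groups are denoted $H^i(X)$. We use the following known results.
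\begin{enumerate}[label=(\alph*)]
\item The complex $\cH(X)$ is perfect and satisfies the K\"unneth formula. Up to a Frobenius twist, $\cH(X)\otimes_\Lambda k$ is the Hodge cohomology of $X$ in case (I) and the de Rham cohomology of $X_k$ in case (II). In case (I), $\cH(X)/u$ and $\cH(X)/t$ are the de Rham cohomology with its Hodge and conjugate filtrations. See \cite[Ch.\ 3, 4]{Bha} and \cite[Thm.\ 1.8]{BS}.
\item If $X$ has pure relative dimension $d$, then $\cH(X)^\vee\cong\cH(X)\{d\}[2d]$, see \cite[Thm.\ 1.2]{Tan}.
\item For an abelian scheme $A$, the $H^i(A)=\wedge^iH^1(A)$ are finite free over $\Lambda$, and $H^1(A)$ is the contravariant Dieudonn\'e module of $A[p^\infty]$. Every finite flat commutative group scheme $G$ of $p$-power order has a resolution $0\to G\to A\to B\to0$ by projective abelian schemes, and its Dieudonn\'e module is $\DD(G)=\coker(H^1(B)\to H^1(A))$. The functor $\DD$ is exact. See \cite[Thm.\ 3.1.1]{BBM} for the resolution, and \cite{BBM} and \cite[\S\S4, 5]{ALB} for the rest.
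\item In case (I), $\DD$ is an anti-equivalence onto the torsion coherent $F$-gauges of level $[0,1]$; this is classical Dieudonn\'e theory. In case (II), $p$-divisible groups $\cG$ are anti-equivalent to finite free $\Ainf$-modules $\fM$ with a map $\varphi^*\fM\to\fM$ whose cokernel is killed by $\xi$. We call such $\fM$ \emph{minuscule}. Here $\Q_p/\Z_p$ corresponds to $\Ainf$, and $\DD(\cG[p^a])=\fM/p^a$. See \cite[\S\S4, 5]{ALB}.
\end{enumerate}

\begin{rem}\label{rem:level}
In case (I), it follows from (a) that $\cH(X)$ is represented by a complex of graded free $S$-modules whose $i$-th term has generators in degrees $0,\dots,\min(i,\dim X)$. Since $u$ is injective on free modules, $H^i(X)$ has level $[0,\min(i,\dim X)]$.
\end{rem}

It will be convenient to work with homology. Put $\cC(X)=\cH(X)^\vee$, which is connective by (a) and Nakayama's lemma. We call a smooth $R$-stack $\cX$ with finite diagonal \emph{good} if it admits a smooth proper surjection $Y\to\cX$ from a smooth projective $R$-scheme. The terms $Y_m$ of the \v{C}ech nerve of such a cover are again smooth and projective.

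\begin{lem}\label{lem:homology}
The functor $\cC$ extends to good stacks, with $\cC(\cX)=|\cC(Y_\bullet)|$ for any cover as above. The complex $\cC(\cX)$ is connective and pseudo-coherent, and $\RHom_\Lambda(\cC(\cX),k)$ is the Hodge cohomology of $\cX$ in case (I) and the de Rham cohomology of $\cX_k$ in case (II). Moreover, there are natural isomorphisms
\[
\cC(\cX\times\cX')\cong\cC(\cX)\otimes\cC(\cX'),\qquad \cC([\cX/\Delta])\cong\cC(\cX)_{h\Delta}
\]
for good stacks $\cX,\cX'$ and a finite group $\Delta$ acting on $\cX$.
\end{lem}
\begin{proof}
The realisation $|\cC(Y_\bullet)|$ of a simplicial connective perfect complex is connective and pseudo-coherent. Applying $\RHom_\Lambda(-,k)$ gives the stated cohomology of $\cX$, by smooth descent \cite[\S2]{ABM}. If $\cX$ is a smooth projective scheme, Nakayama's lemma then shows that $|\cC(Y_\bullet)|\to\cC(\cX)$ is an isomorphism. Thus $\cC$ is a cosheaf on the site of smooth projective $R$-schemes with smooth covers, and it extends to a colimit-preserving functor on sheaves. As sheaves on this site, $\cX$ is the colimit of $Y_\bullet$ and $[\cX/\Delta]$ is the quotient of $\cX$ by $\Delta$. The remaining claims follow from this and the K\"unneth formula.
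\end{proof}

We write $H_i(\cX)$ for the homology of $\cC(\cX)$.

\section{Tensor quotients in the homology of projective schemes}\label{s:geometry}

\subsection{Classifying stacks}

Let $G$ be a finite flat commutative $R$-group scheme of $p$-power order, and put $N(G)=\DD(G)^*$. This is an exact covariant functor. In case (I), it is an equivalence onto the torsion coherent $F$-gauges of level $[-1,0]$, by (d) and Lemma \ref{lem:dualk}. In case (II), we have $N(\cG[p^a])=\fM^\vee/p^a$. The next lemma is a homological form of the main result of \cite{Mon}.

\begin{lem}\label{lem:BG}
The stack $BG$ is good, and its base point gives a functorial decomposition $\cC(BG)=\OO\oplus\widetilde\cC(BG)$. The complex $\widetilde\cC(BG)$ is $1$-connective, vanishes after inverting $p$, and satisfies $H_1(\widetilde\cC(BG))\cong N(G)$ naturally in $G$.
\end{lem}
\begin{proof}
Choose a resolution $0\to G\to A\to B\to0$. Then $BG=[B/A]$, so $BG$ is good and $\cC(BG)=|\cC(B\times A^\bullet)|$. In the resulting spectral sequence, the $H_0$-row is constant with value $\OO$, and the normalisation of the $H_1$-row is $H_1(A)\to H_1(B)$. Hence $H_0(BG)=\OO$ and
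\[
H_1(BG)=\coker\big(H^1(A)^\vee\to H^1(B)^\vee\big)=\DD(G)^*.
\]
This is natural, since any homomorphism $G\to G'$ extends to a map of resolutions after replacing $A$ by $A\times A'$. Finally, the isogeny $A\to B$ induces an isomorphism on $\cC[1/p]$, so $\cC(BG)[1/p]\cong|\cC(A\times A^\bullet)|[1/p]=\OO[1/p]$.
\end{proof}

\subsection{Approximation by projective schemes}

The following is the Godeaux--Serre construction in the form given in \cite{ABM}. We include the proof because we need more than the injectivity stated in \cite[Thm.\ 1.2]{ABM}, and over both bases.

\begin{prop}\label{prop:approx}
Let $\bG=G\rtimes\Delta$, with $G$ as above and $\Delta$ a finite group, and let $d\geq1$. There are a good stack $\cY$ having $B\bG$ as a retract, a smooth projective $R$-scheme $X$ of pure relative dimension $d$, and a map $X\to\cY$ such that the fibre of $\cC(X)\to\cC(\cY)$ is $d$-connective.
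\end{prop}
\begin{proof}
Let $V_0=R\oplus\OO(\bG)$ be the sum of the trivial and the regular representation. Put $P=\PP(V_0^{\oplus(d+1)})$ and $\cY=[P/\bG]$. The stack $\cY$ is a projective bundle over $B\bG=[BG/\Delta]$, so it is good. It has a section because $V_0$ contains a trivial summand.

The module $\OO(\bG_k)$ is free of rank one over the group algebra of $\bG_k$. If $v$ is a generator, then the line through $(1,v)$ has trivial stabiliser. So the vectors of $V_{0,k}$ which vanish or span a line with nontrivial stabiliser form a proper closed cone. A point of $P_k$ with nontrivial stabiliser has all of its $d+1$ components in this cone. Hence the complement of the free locus $U\subset P$ has codimension at least $d+1$ in $P_k$.

Form the quotient of $P$ by $\bG$ over a noetherian subring over which $\bG$ is defined, and base change it to $R$. This gives a finite surjection $P\to\overline P$ onto a projective $R$-scheme, in which $U/\bG$ is a smooth open subscheme. Embed $\overline P$ in a projective space and put $c=\dim P_k-d$. By Bertini's theorem (see \cite[Thm.\ 1.2]{Poo} if $k$ is finite), there are $c$ hypersurfaces whose intersection with $\overline P_k$ is contained in $(U/\bG)_k$ and is smooth of dimension $d$. Lift their equations to $R$, and let $X\subset\overline P$ be the common zero locus. Since $X$ is proper over the local ring $R$, it is contained in $U/\bG$, and it is smooth by the Jacobian criterion. Its preimage $Z\subset P$ is a $\bG$-stable complete intersection, and $X=[Z/\bG]$ maps to $\cY$.

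It remains to estimate the connectivity. By Lemma \ref{lem:homology} and Nakayama's lemma, it suffices to show that the cofibre of the pullback on Hodge cohomology of the special fibres lies in $D^{\geq d}$; in case (II), use the Hodge filtration. So we may assume $R=k$.

Filter $\wedge^jL_Z$ using the conormal sequence, and resolve $\OO_Z$ by the Koszul complex. This exhibits the cofibre of $\Omega^j_P\to\wedge^jL_Z$ as an iterated extension of complexes $\Omega_P^{j-i}(-m)[i+i']$ with $m>0$, $0\leq i\leq j$ and $0\leq i'\leq c$. For $m>0$, the sheaf $\Omega^{j-i}_P(-m)$ has cohomology only in degree $\dim P$. Therefore
\[
K_j=\operatorname{cofib}\big(R\Gamma(P,\Omega^j_P)\to R\Gamma(Z,\wedge^jL_Z)\big)\in D^{\geq d-j}.
\]
By the transitivity triangles over $B\bG$, the cofibre of $R\Gamma(\cY,\wedge^sL_\cY)\to R\Gamma(X,\Omega_X^s)$ has a finite filtration with graded pieces $R\Gamma(B\bG,K_j\otimes\wedge^{s-j}L_{B\bG})$ for $0\leq j\leq s$. As $B\bG$ is smooth, the exterior powers of $L_{B\bG}$ lie in $D^{\geq0}$. So this cofibre lies in $D^{\geq d-s}$, as required.
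\end{proof}

\subsection{Realising relations}

\begin{defi}\label{def:tq}
Let $n\geq1$. Let $G$ be a finite commutative group scheme killed by $p^a$ in case (I), and let $G=\cG[p^a]$ for a $p$-divisible group $\cG$ in case (II). The ring $\End(G)^{\otimes_\Z n}$ acts on $T=N(G)^{\otimes n}$. A \emph{tensor quotient of degree $n$} is an object isomorphic to
\[
T/(\rho_1T+\dots+\rho_rT)
\]
for some such $G$ and some $\rho_1,\dots,\rho_r\in\End(G)^{\otimes_\Z n}$.
\end{defi}

\begin{thm}\label{thm:geometry}
Let $\cE$ be a tensor quotient of degree $n$ and let $d\geq n+1$. There is a smooth projective $R$-scheme $X$ of pure relative dimension $d$ with the following properties.
\begin{enumerate}[label=(\roman*)]
\item $\cE$ is a direct summand of $H_n(X)$.
\item For every $\Lambda$-module $P$, graded in case (I), $\Hom_\Lambda(\cE,P)$ is a direct summand of $H^n(\cH(X)\otimes_\Lambda P)$, naturally in $P$.
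\item If $d\geq n+2$, then $\cE^*$ is a direct summand of $H^{n+1}(X)$.
\end{enumerate}
\end{thm}
\begin{proof}
We first write $\cE$ as a direct summand of the coinvariants of a finite group. Express each $\rho_\alpha$ as a finite sum of pure tensors $f_1\otimes\dots\otimes f_n$, and let $U\subset\End(G)$ be the additive subgroup generated by all the factors that occur. It is finite, since it is killed by $p^a$. Put $\Delta=U^n$, and write $[f]_i\in\Delta$ for the element with $f$ in position $i$ and zero elsewhere.

Let $\Delta$ act on $(G^2)^n$ by letting $[f]_i$ act on the $i$-th factor by $(x,y)\mapsto(x+fy,y)$. This induces an action on
\[
\widetilde T=N(G^2)^{\otimes n}=\bigoplus_{I\subset\{1,\dots,n\}}T_I,
\]
where $T_I\cong T$ uses the second copy of $N(G)$ exactly in the positions $i\in I$. The element $\prod_i([f_i]_i-1)$ of $\Z[\Delta]$ acts as $f_1\otimes\dots\otimes f_n:T_{\{1,\dots,n\}}\to T_\emptyset$ and kills the other summands. Let $\widetilde\rho_\alpha\in\Z[\Delta]$ be the sum of these elements over the pure tensors in $\rho_\alpha$, and let $J$ be the ideal generated by $p^a$ and the $\widetilde\rho_\alpha$. Since $\Delta$ acts trivially on $T_\emptyset$, we have $J\widetilde T=\sum_\alpha\rho_\alpha T_\emptyset$. Now let $Q=\Z[\Delta]/J$, with $\delta\in\Delta$ acting as multiplication by $\delta^{-1}$. Then
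\begin{equation}\label{eq:coinv}
(\widetilde T\otimes_\Z Q)_\Delta=\widetilde T/J\widetilde T\cong\cE\oplus T^{\oplus(2^n-1)}.
\end{equation}

Next, we realise these coinvariants by a stack. Put $G_1=G^2\otimes_\Z Q$ and $G_2=\dots=G_n=G^2$. The group $G_1$ is a product of groups $G/p^jG$, so it is finite flat in both cases, and $N(G_1)=N(G^2)\otimes Q$ by exactness of $N$. The group $\Delta$ acts on each $G_i$, the action on $G_1$ being diagonal. Set
\[
\bG=(G_1\times\dots\times G_n)\rtimes\Delta.
\]
The actions preserve the base points of the $BG_i$. Hence, by Lemmas \ref{lem:homology} and \ref{lem:BG}, the complex
\[
K=\big(\widetilde\cC(BG_1)\otimes\dots\otimes\widetilde\cC(BG_n)\big)_{h\Delta}
\]
is a direct summand of $\cC(B\bG)$. It is $n$-connective, it satisfies $K[1/p]=0$, and $H_n(K)$ is the object \eqref{eq:coinv}.

Finally, choose $X\to\cY$ as in Proposition \ref{prop:approx}. Then $K$ is a direct summand of $\cC(\cY)$. The map $\cC(X)\to\cC(\cY)$ induces isomorphisms on $H_i$ and on $H^i\RHom(-,P)$ for all $i<d$ and all modules $P$. This gives (i), and also (ii), since $H^n\RHom(K,P)=\Hom(H_n(K),P)$. For (iii), the vanishing of $K[1/p]$ gives
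\[
H^{n+1}\RHom(K,\OO)=H^n\RHom(K,\OO[1/p]/\OO)=H_n(K)^*,
\]
and $\cE^*$ is a direct summand of the right-hand side.
\end{proof}

\section{Presentations by Dieudonn\'e modules}\label{s:algebra}

\subsection{Over a perfect field}

Throughout this subsection, we are in case (I) and $n\geq1$. Our goal is the following.

\begin{thm}\label{thm:presentation}
Let $E$ be a torsion coherent $F$-gauge of level $[0,n]$. There is an integer $f_0$ such that $E_{k'}\{n\}$ is a tensor quotient of degree $n$ for every finite extension $k'/k$ which contains $\F_{p^f}$ for some $f\geq f_0$.
\end{thm}

Let $\mathcal T_n$ be the class of $F$-gauges of the form $N^{\otimes n}/\sum_\alpha\rho_\alpha N^{\otimes n}$, where $N$ is torsion coherent of level $[0,1]$ and the finitely many $\rho_\alpha$ lie in $\End(N)^{\otimes n}$. Any such $N\{1\}$ has the form $N(G)$, with $\End(G)=\End(N)$. So we have to show that $E_{k'}\in\mathcal T_n$. Taking $N$ to be a direct sum and imposing projectors as relations, we see that $\mathcal T_n$ is closed under finite direct sums and contains all products $N_1\otimes\dots\otimes N_n$ of torsion coherent $F$-gauges of level $[0,1]$.

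We first reduce to nilpotent objects. For $0\leq j\leq n$, define semilinear operators on $E^j$ by
\[
F=u^j\,\tau\, u^{n-j},\qquad V=t^{n-j}\,\tau^{-1}\,t^j.
\]
They commute with $u$, $t$ and $\tau$.

\begin{lem}\label{lem:fitting}
We have $E=E'\oplus E''$, where $E'\in\mathcal T_n$ and both $F$ and $V$ are nilpotent on $E''$.
\end{lem}
\begin{proof}
Each $E^j$ has finite length. Fitting's lemma therefore splits off a summand on which $F$ is bijective, then a summand on which $V$ is bijective, and leaves a summand $E''$ on which both are nilpotent. If $F$ is bijective, all the maps $u:E^j\to E^{j+1}$ are injective. They are then bijective, since $E^0$ and $E^n$ have the same length. So the first summand has level $[0,0]$, and similarly the second has level $[n,n]$. If $p^aE=0$, these two summands are tensor products of one object of level $[0,1]$ with $n-1$ copies of $\OO/p^a$ and $\OO\{-1\}/p^a$, respectively.
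\end{proof}

For $0\leq j\leq n$, define an $F$-gauge $P_j=\bigoplus_{m\in\Z}S\,g_m^{(j)}$ by
\[
\deg g_m^{(j)}=\begin{cases}n&m<0,\\ j&m=0,\\0&m>0,\end{cases}
\]
where $\tau$ sends the image of $g_m^{(j)}$ in $P_j^\infty$ to the image of $g^{(j)}_{m+1}$ in $P_j^{-\infty}$. It is free on $g_0^{(j)}$: for any $F$-gauge $E$ of level $[0,n]$,
\begin{equation}\label{eq:free}
\Hom(P_j,E)=E^j.
\end{equation}
Indeed, if $g_0^{(j)}\mapsto x$, then compatibility with $\tau$ is equivalent to $g^{(j)}_m\mapsto F^{m-1}\tau u^{n-j}x$ and $g^{(j)}_{-m}\mapsto V^{m-1}\tau^{-1}t^jx$ for all $m\geq1$.

Let $D=\bigoplus_mS\,e_m$ be the object $P_0$ for $n=1$. Thus $\deg e_m$ is $1$ for $m<0$ and $0$ for $m\geq0$. As an $F$-gauge of level $[0,1]$, it is free on $e_0$. By shifting indices, it is also free on $e_{-1}$.

The $F$-gauge $D^{\otimes n}$ is a direct sum indexed by $\Z^n/\Z(1,\dots,1)$, where the summand attached to a coset is spanned by the $e_{m_1}\otimes\dots\otimes e_{m_n}$ with $(m_1,\dots,m_n)$ in that coset. We identify $P_j$ with one of these summands by
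\begin{equation}\label{eq:diagonal}
g_m^{(j)}=e_{m-1}^{\otimes j}\otimes e_m^{\otimes(n-j)}.
\end{equation}
The key point is that all maps between the $P_j$ are then sums of tensor products of maps in level $[0,1]$.

\begin{lem}\label{lem:maps}
For $0\leq i,j\leq n$ and $y\in P_j^i$, there is $\rho\in\End(D)^{\otimes n}$ with $\rho(g_0^{(i)})=y$.
\end{lem}
\begin{proof}
Say that a pure tensor has \emph{shape} $i$ if its first $i$ factors have degree $1$ and its other factors have degree $0$. By \eqref{eq:diagonal}, $g_m^{(j)}$ has shape $\deg g_m^{(j)}$. Multiplying a tensor of shape $l<n$ by $u$ gives one of shape $l+1$, by applying $u$ to factor $l+1$. Multiplying a tensor of shape $l>0$ by $t$ gives one of shape $l-1$, by applying $t$ to factor $l$. Thus $y$ is a sum of pure tensors $y_1\otimes\dots\otimes y_n$ of shape $i$. Since $D$ is free on each of $e_{-1}$ and $e_0$, there are $f_l\in\End(D)$ with $f_l(e_{-1})=y_l$ for $l\leq i$ and $f_l(e_0)=y_l$ for $l>i$. Then $f_1\otimes\dots\otimes f_n$ sends $g_0^{(i)}$ to $y_1\otimes\dots\otimes y_n$.
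\end{proof}

It remains to replace $D$ by a finite quotient. We have endomorphisms $\theta_\lambda$ of $D$, for $\lambda\in W$, given by $\theta_\lambda(e_m)=\sigma^m(\lambda)e_m$, and endomorphisms $\alpha,\beta$ given by
\[
\alpha(e_m)=\begin{cases}e_{m+1}&m\geq0,\\ ue_0&m=-1,\\ pe_{m+1}&m\leq-2,\end{cases}\qquad
\beta(e_m)=\begin{cases}pe_{m-1}&m\geq1,\\ te_{-1}&m=0,\\ e_{m-1}&m\leq-1.\end{cases}
\]
By \eqref{eq:free}, these generate $\End(D)$. We have $\alpha\beta=\beta\alpha=p$, and $\alpha$ and $\beta$ commute with the $\theta_\lambda$ up to $\sigma^{\pm1}$. For $\nu>a$, put
\[
N=D/(p^aD+\alpha^\nu D+\beta^\nu D).
\]
Every endomorphism of $D$ descends to $N$. The formulas above show that $N=\bigoplus_m(S/I_m)e_m$ for homogeneous ideals $I_m$ with
\begin{equation}\label{eq:ideals}
I_m=(p^a)\ \text{ if }|m|<\nu-a,\qquad I_m=S\ \text{ if }|m|>\nu.
\end{equation}
In particular, $N$ is torsion coherent of level $[0,1]$. Let $\overline P_j\subset N^{\otimes n}$ be the image of $P_j$.

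\begin{lem}\label{lem:projector}
Suppose that $k$ contains $\F_q$, where $q=p^f$ and $f>4\nu$. Then $\overline P_j$ is the image of an idempotent $\pi_j\in\End(N)^{\otimes n}$.
\end{lem}
\begin{proof}
The ring $W_a(\F_q)^{\otimes n}$ acts on $N^{\otimes n}$ through the $\theta_\lambda$. It acts on $e_{m_1}\otimes\dots\otimes e_{m_n}$ through the character $\lambda_1\otimes\dots\otimes\lambda_n\mapsto\prod_l\sigma^{m_l}(\lambda_l)$. By Galois theory, this ring is a product of copies of $W_a(\F_q)$ indexed by $(\Z/f)^n/\Z(1,\dots,1)$, and its idempotents cut out the summands on which the differences $m_l-m_1$ have prescribed values modulo $f$. By \eqref{eq:ideals}, only differences in $[-2\nu,2\nu]$ occur in $N^{\otimes n}$, and these are distinct modulo $f$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:presentation}]
By Lemma \ref{lem:fitting}, we may assume that $p^a=F^c=V^c=0$ on $E$ for some $a,c\geq1$. Put $\nu=a+c+2$ and $f_0=4\nu+1$. These numbers are unchanged by field extension, so we may assume $k'=k$.

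Any map $P_j\to E$ kills $p^aP_j$ and all $g_m^{(j)}$ with $|m|>c$. By \eqref{eq:diagonal} and \eqref{eq:ideals}, these elements generate a submodule containing the kernel of $P_j\to\overline P_j$. So any such map factors through $\overline P_j$. Choosing generators of $E$ in degrees $j_1,\dots,j_r\in[0,n]$, we obtain a surjection
\[
P=\overline P_{j_1}\oplus\dots\oplus\overline P_{j_r}\longrightarrow E.
\]
Embed $P$ in $T=(N^{\oplus r})^{\otimes n}$ by placing the $l$-th summand in the $n$-th tensor power of the $l$-th copy of $N$. By Lemma \ref{lem:projector}, $P$ is the image of an idempotent $\pi\in\End(N^{\oplus r})^{\otimes n}$.

The kernel of $P\to E$ is coherent of level $[0,n]$, so it is generated by finitely many homogeneous elements $y$ with degrees in $[0,n]$. Fix such a $y$, of degree $i$, and view $\overline P_i$ and $\pi_i$ in the tensor power of the first copy of $N$. Applying Lemma \ref{lem:maps} to the $r$ components of $y$, we find $\rho\in\End(N^{\oplus r})^{\otimes n}$ with $\rho(g_0^{(i)})=y$. Put $\rho_y=\rho\pi_i$. Then $\rho_yT$ is the image of the map $P_i\to T$ corresponding to $y$ under \eqref{eq:free}. It therefore contains $y$ and is contained in the kernel of $P\to E$. We conclude that
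\[
E\cong T\Big/\Big((1-\pi)T+\sum_y\rho_yT\Big)\in\mathcal T_n.\qedhere
\]
\end{proof}

\subsection{Over $\OO_C$}

We now turn to case (II) and prove the following.

\begin{thm}\label{thm:presentationC}
For every lattice $M$, there are an integer $w$ and a tensor quotient $\cE$ such that $\cE^*\cong M\{-w\}$.
\end{thm}

We begin with two lemmas on minuscule modules. All maps below commute with Frobenius.

\begin{lem}\label{lem:integral}
Let $\fM$ be minuscule. Every map $\fM\to W(C^\flat)$ lands in $\Ainf$, and every map $\fM\to W_a(C^\flat)$ lifts to a map $\fM\to\Ainf$.
\end{lem}
\begin{proof}
A finitely generated $\OO^\flat$-submodule of $C^\flat/\OO^\flat$ which is stable under $x\mapsto x^p$ is zero. Applying this successively to the graded pieces of $W(C^\flat)/\Ainf$ proves the first claim. The second follows because $\fM\otimes W(C^\flat)$ has a basis fixed by Frobenius.
\end{proof}

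\begin{lem}\label{lem:thin}
Let $y\in(\OO^\flat)^r$ and $\delta=p^{-2}$. There are a minuscule $\fM$ and a map $\iota:\fM\to\Ainf^r$ whose image modulo $p$ is
\[
L_0=\varpi^\delta\big(\OO^\flat y+\varpi^\delta(\OO^\flat)^r\big).
\]
\end{lem}
\begin{proof}
The module $L_0$ is free of rank $r$, and $\varpi^{2\delta}(\OO^\flat)^r\subset L_0\subset\varpi^\delta(\OO^\flat)^r$. As $p\delta\geq2\delta$, we have $\varphi(L_0)\subset L_0$. As $p-1\geq2p\delta$, the span of $\varphi(L_0)$ contains $\xi L_0$. So if $\underline v$ is a basis of $L_0$, written as a row, there are matrices $B,B'$ over $\Ainf$ with
\[
\varphi(\underline v)=\underline vB,\qquad \xi\underline v=\varphi(\underline v)B'.
\]
Let $\fM$ be free of rank $2r$ on a basis $(\underline x,\underline z)$, with
\[
\varphi(\underline x)=\underline z+\underline xB,\qquad\varphi(\underline z)=\xi\underline x-\varphi(\underline x)B'.
\]
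Then $(\underline x,\varphi(\underline x))$ is a basis of $\fM$, and $\varphi(\fM)$ spans the submodule with basis $(\xi\underline x,\varphi(\underline x))$. So $\fM$ is minuscule. The surjection $\fM\to L_0$ given by $\underline x\mapsto\underline v$ and $\underline z\mapsto0$ commutes with Frobenius, and it lifts to $\Ainf^r$ by Lemma \ref{lem:integral}.
\end{proof}

\begin{prop}\label{prop:cover}
For every lattice $L$, there are a minuscule $\fM$ and integers $n\geq1$ and $w$ such that $L\{w\}$ is a quotient of $(\fM^\vee)^{\otimes n}$.
\end{prop}
\begin{proof}
We may assume $L\neq0$ and $p^aL=0$. Choose a surjection $(\Z/p^a)^r\to V(L)$ and lift generators of $L$ to $W_a(C^\flat)^r$. Together with $[\varpi^c]A_a^r$, for $c$ large, these lifts generate a lattice mapping onto $L$. After replacing $L$ by this lattice and multiplying by a power of $s$, we may therefore assume that
\[
[\varpi^c]A_a^r\subset L\subset A_a^r
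\]
for some $c$. Fix a power $h$ of $p$ so large that $m=h/p^2$ is an integer divisible by $p^{a-1}$ and satisfies $m\geq cp^{a-1}$. In $A_a$, we then have $s^m=[\varpi^m]$, and $x^h=[\bar x^h]$ for every $x$ with reduction $\bar x\in\OO^\flat$.

Let $e\in L$. Since $\OO^\flat$ is perfect, we can write the coordinates of $e$ as
\[
e_i=\sum_{j=0}^{a-1}p^j[y_{ij}^h],\qquad y=(y_{ij})\in(\OO^\flat)^{ra}.
\]
Apply Lemma \ref{lem:thin} to $y$, obtaining $\iota:\fM_e\to\Ainf^{ra}$. Consider the homogeneous polynomial map
\[
\Phi:\Ainf^{ra}\longrightarrow A_a^r,\qquad (x_{ij})\longmapsto\Big(\sum_jp^jx_{ij}^h\Big)_i.
\]
The composite $\Phi\circ\iota$ defines a linear map $\Gamma^h(\fM_e)\to A_a^r$ from the $h$-th divided power. It commutes with Frobenius, because $\Phi$ has integer coefficients. As the residue field of $\Ainf$ is infinite, $\Gamma^h(\fM_e)$ is spanned by the elements $x^{[h]}$. So the image of this map is spanned by the values of $\Phi\circ\iota$, which are the vectors
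\[
[\varpi^m]\Big(\sum_jp^j\big[\lambda^hy_{ij}^h+\varpi^mz_{ij}^h\big]\Big)_i,\qquad\lambda,z_{ij}\in\OO^\flat.
\]
For $b,b'\in\OO^\flat$, the identity $[b+b']=\big([b^{1/p^{a-1}}]+[b'^{1/p^{a-1}}]\big)^{p^{a-1}}$ in $A_a$ shows that $[b+b']\equiv[b]$ modulo $[b'^{1/p^{a-1}}]$. Hence the displayed vector lies in
\[
s^m\big([\lambda^h]e+[\varpi^c]A_a^r\big)\subset s^mL,
\]
and it equals $s^me$ if $\lambda=1$ and $z=0$.

Let $e$ run through a finite set of generators of $L$, and put $\fM=\bigoplus_e\fM_e$. Then $s^mL\cong L\{-m\}$ is a quotient of $\bigoplus_e\Gamma^h(\fM_e)$, and hence of $\Gamma^h(\fM)$. Finally, let $l\geq2$ be the rank of $\Sigma=\Sym^h(\fM^\vee)$. Then
\[
\Gamma^h(\fM)=\Sigma^\vee\cong\wedge^{l-1}\Sigma\otimes(\det\Sigma)^{-1}.
\]
The first factor is a quotient of $(\fM^\vee)^{\otimes h(l-1)}$ and the second is a twist of $\Ainf$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:presentationC}]
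Suppose that $p^aM=0$. By Proposition \ref{prop:cover}, there is a surjection
\[
N^{\otimes n}\longrightarrow L=M^*\{w\},\qquad N=\fM^\vee/p^a=N(\cG[p^a]),
\]
for some $p$-divisible group $\cG$. Let $K$ be the kernel of $V(N)^{\otimes n}\to V(L)$, which is a finite group.

By Lemma \ref{lem:integral} and (d), every element of $V(N)$ is the image of $1$ under the map $A_a=N(\Z/p^a)\to N$ induced by a homomorphism $\Z/p^a\to\cG[p^a]$. In particular, $K\subset N^{\otimes n}$. Put $G=\cG[p^a]\times\Z/p^a$ and $T=N(G)^{\otimes n}=(N\oplus A_a)^{\otimes n}$. For each $\kappa\in K$, we obtain $\rho_\kappa\in\End(G)^{\otimes n}$ which sends $1\in A_a^{\otimes n}$ to $\kappa$ and kills the other summands of $T$. The projector $\pi$ onto $N^{\otimes n}$ also lies in $\End(G)^{\otimes n}$. Hence
\[
\cE=N^{\otimes n}\Big/\sum_{\kappa\in K}A_a\kappa=T\Big/\Big((1-\pi)T+\sum_{\kappa\in K}\rho_\kappa T\Big)
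\]
is a tensor quotient.

Since $L$ has no $\xi$-torsion, $K$ maps to zero in $L$. So we have a surjection $\cE\to L$, and it is an isomorphism after inverting $\xi$ by the choice of $K$. As $A_a$ has no $\xi$-torsion, Lemma \ref{lem:dualC} gives
\[
\cE^*=\Hom(\cE,A_a)=\Hom(L,A_a)\cong M\{-w\}.\qedhere
\]
\end{proof}

\section{Proof of the main results}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $k'$ be a compositum of $k$ and $\F_{p^f}$, with $f$ large and prime to $p$. Then $[k':k]$ is prime to $p$, so the normalised trace exhibits $E$ as a direct summand of the restriction of scalars of $E_{k'}$. Moreover, if $X$ is smooth and projective over $k'$, its cohomology as a $k$-scheme is the restriction of scalars of its cohomology as a $k'$-scheme. It therefore suffices to prove the theorem for $E_{k'}$, and we replace $k$ by $k'$.

For (i), Theorem \ref{thm:presentation} shows that $E\{n\}$ is a tensor quotient of degree $n$. By Theorem \ref{thm:geometry}(i), it is a direct summand of $H_n(X)$ for some $X$ of dimension $n+1$. Poincar\'e duality (b) gives
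\[
H_n(X)\cong H^{n+2}(X)\{n+1\},
\]
so $E\{-1\}$ is a direct summand of $H^{n+2}(X)$.

For (ii), Lemma \ref{lem:dualk} shows that $E^*\{-n\}$ has level $[0,n]$. Hence $E^*$ is a tensor quotient of degree $n$ by Theorem \ref{thm:presentation}. By Theorem \ref{thm:geometry}(iii), $E\cong E^{**}$ is a direct summand of $H^{n+1}(X)$ for some $X$ of dimension $n+2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:bkf}]
By Theorems \ref{thm:presentationC} and \ref{thm:geometry}(iii), some twist $M\{-w\}$ is a direct summand of some $H^i(X)$. Since $H^i(X)\{-1\}$ is a direct summand of $H^{i+2}(X\times\PP^1)$, the same holds for every larger $w$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:zips}]
An $F$-zip whose type is supported in $[0,n]$ is the same as an $F$-gauge $E$ of level $[0,n]$ which is finite free over $S/p=k[u,t]/(ut)$. Its two filtrations are given by $E/u$ and $E/t$, and their graded pieces are identified through $E/(u,t)$. As above, we may enlarge $k$ so that $\cE=E^*=\Hom(E,S/p)$ is a tensor quotient of degree $n$. Take $X$ of dimension $n+1$ as in Theorem \ref{thm:geometry}. For every graded $S/p$-module $P$, the module $E\otimes P=\Hom(\cE,P)$ is a direct summand of $H^n(\cH(X)\otimes P)$, naturally in $P$. For $P=S/p$, this splitting is compatible with $\tau$, since it is constructed in $\cD$. Taking $P$ to be $S/p$, $S/u$, $S/t$ and $k$ and using (a) gives the claim.
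\end{proof}

\end{document}
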